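\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NX}{n_\mathrm{x}}
\newcommand{\NU}{n_\mathrm{u}}
\newcommand{\NY}{n_\mathrm{y}}
\newcommand{\ns}{\mathbin{\#}}

\begin{document}
\title{The Number of Scheduling Variables in Exact Affine LPV Embeddings of Nonlinear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many scheduling variables are needed to write a nonlinear system exactly as a linear parameter-varying (LPV) model with static affine dependence. The answer depends on the regularity of the scheduling map. For Lipschitz maps, the generic and worst-case number equals the least target dimension of a nonsingular real bilinear map. For a vector field with $n$ states this is $2n-O(\log n)$, compared with $n^2$ for the standard factorization. For smooth maps, the generic and worst-case number is $n^2/4+O(n)$. Growth changes from linear to quadratic between one and two continuous derivatives. We also show that $2n-1$ variables suffice to retain a given quadratic Lyapunov function, and that a linear number suffices to retain a discrete-time gain bound up to a prescribed factor. The lower bounds persist for equivalent LPV realizations of any order.
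\end{abstract}

\section{Introduction}

A common way to control a nonlinear system is to embed it in a \emph{linear parameter-varying} (LPV) model \cite{Rugh,Toth}. The nonlinearities are collected in a \emph{scheduling variable}, which a \emph{scheduling map} computes from the state and the input. The controller is then designed as if this variable were an external signal. Models whose matrices are affine in the scheduling variable are especially convenient, since the design reduces to linear matrix inequalities at the vertices of a polytope \cite{Apkarian}. A box of $k$ variables has $2^k$ vertices, so their number often decides whether a design can be carried out.

Embeddings are far from unique. This raises a basic question: \emph{what is the least number of scheduling variables in an exact affine embedding?} Global embeddings can be constructed automatically by integrating the Jacobian along rays \cite{OluchaAuto}. With affine dependence, every entry of the resulting matrix may become a separate variable, which gives up to $n^2$ variables for a vector field with $n$ states. Several methods reduce this number afterwards, using principal component analysis \cite{Kwiatkowski,Sadeghzadeh} or neural networks \cite{Koelewijn}; see \cite{OluchaRed} for a comparison. They start from a chosen model and trade accuracy against dimension. To our knowledge, the least number over all exact embeddings has remained unknown, even in order of magnitude.

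In this paper we answer the question for generic systems and in the worst case. For Lipschitz scheduling maps we identify the number exactly, and for smooth maps we find it up to a lower-order term. Table~\ref{tab} summarizes the results for vector fields. We also show that the small embeddings can be chosen to retain stability and gain certificates, and that passing to an equivalent LPV realization with more states does not help.

Two gaps remain. For $C^1$ scheduling maps our bounds differ by $O(\log n)$, and for $C^2$ maps they differ by a constant factor. In addition, the classical number $n\ns n$ in the first row of the table is not known in closed form.

\begin{table}[t]
\caption{Scheduling variables for a vector field with $n\ge2$ states. Here $2n-O(\log n)\le n\ns n\le 2n-2$.}
\label{tab}
\centering
\begin{tabular}{lcc}
\hline
Scheduling map & Generically needed & Always sufficient\\
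\hline
arbitrary or Lipschitz & $n\ns n$ & $n\ns n$\\
$C^1$ & $n\ns n$ & $2n$\\
$C^2$ & $n^2/9$ & $n^2/6+O(n)$\\
$C^r$, $3\le r\le\infty$ & $(n^2-3n)/4$ & $n^2/4+O(n)$\\
\hline
\end{tabular}
\end{table}

Several ingredients come from other areas. Nonsingular bilinear maps go back to Hopf and Stiefel \cite{Hopf,Shapiro}, and the equivalent notion of a transitive space of matrices is studied in operator theory \cite{Azoff}. We use a theorem of Hochster and Laksov on generic forms \cite{HL}, Steiner triple systems \cite{Colbourn}, and the restricted isometry theorem of Cand\`es and Plan \cite{CP}. The result on higher-order realizations uses the Hankel factorization behind the LPV Ho--Kalman algorithm \cite{TAW,PTM}. The main new construction is the one giving the constant $1/4$. It produces matrices which account for all terms of degree at least four, and which can be perturbed to absorb any cubic term at no further cost.

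Section~\ref{sec:not} fixes notation and Section~\ref{sec:pre} defines embeddings and their dimensions. Section~\ref{sec:main} states the results. Their proofs are deferred to the Appendix.

\section{Notation}\label{sec:not}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the induced matrix norm, and $\|\cdot\|_\mathrm{F}$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product. The standard basis vectors are $e_1,e_2,\ldots$. The operator $\xi$ is the time derivative in \emph{continuous time} (CT) and the forward shift in \emph{discrete time} (DT).

The space of real homogeneous polynomials of degree $d$ in $z\in\R^a$ is $H_d$, and $h_d=\dim H_d=\binom{a+d-1}{d}$. For a smooth map $F$ into $\R^b$, the term of degree $d$ in its Taylor series at the origin is $F_d\in H_d^b$. Dimensions of semialgebraic sets are understood as in \cite{BCR}.

\section{Preliminaries}\label{sec:pre}

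Consider the nonlinear system
\begin{equation}\label{eq:nl}
\xi x=f(x,u),\qquad y=h(x,u),
\end{equation}
with $x\in\R^{\NX}$, $u\in\R^{\NU}$ and $y\in\R^{\NY}$. Put
\[
z=(x,u),\quad F=(f,h),\quad a=\NX+\NU,\quad b=\NX+\NY .
\]
Throughout, $F:Z\to\R^b$ is $C^\infty$ on an open convex neighborhood $Z\subseteq\R^a$ of the origin, and $F(0)=0$. Autonomous systems correspond to $a=b=\NX$.

An LPV state-space representation with affine dependence (LPV-SSA) and $k$ scheduling variables has the form
\begin{equation}\label{eq:lpv}
\begin{bmatrix}\xi x\\ y\end{bmatrix}=M(p)\begin{bmatrix}x\\ u\end{bmatrix},\qquad
M(p)=M_0+\sum_{i=1}^k p_iM_i .
\end{equation}
The four blocks of $M(p)\in\R^{b\times a}$ are denoted by $A(p)$, $B(p)$, $C(p)$ and $D(p)$, as usual.

\begin{definition}[Embedding]
An \emph{embedding} of $F$ with $k$ variables consists of an LPV-SSA \eqref{eq:lpv} and a scheduling map $\eta:Z\to\R^k$ such that
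\begin{equation}\label{eq:emb}
F(z)=M(\eta(z))\,z\qquad\text{for all } z\in Z .
\end{equation}
\end{definition}

Every trajectory of \eqref{eq:nl} in $Z$ is then a trajectory of \eqref{eq:lpv} with $p=\eta(x,u)$.

\begin{definition}[Scheduling dimension]
Let $\sigma_*(F)$ be the least $k$ for which $F$ has an embedding with $k$ variables. Define $\sigma_\mathrm{L}(F)$ in the same way with $\eta$ locally Lipschitz, and $\sigma_r(F)$ with $\eta$ of class $C^r$, $1\le r\le\infty$.
\end{definition}

Clearly $\sigma_*\le\sigma_\mathrm{L}\le\sigma_1\le\sigma_2\le\cdots\le\sigma_\infty$.

\begin{definition}[Genericity and nondegeneracy]
A property holds for \emph{generic} $F$ if it holds whenever a fixed nonzero polynomial in finitely many Taylor coefficients of $F$ at the origin does not vanish. We call $F$ \emph{nondegenerate} if, for every $z\ne0$, the vectors $F_d(z)$, $d\ge2$, span $\R^b$.
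\end{definition}

For instance, $F(z)=(|z|^2,|z|^4,\ldots,|z|^{2b})$ is nondegenerate.

\begin{definition}[Transitive family]
Matrices $M_1,\ldots,M_k\in\R^{b\times a}$ are \emph{transitive} if
\[
K(z)=\begin{bmatrix}M_1z&\cdots&M_kz\end{bmatrix}
\]
has rank $b$ for every $z\neq0$. The least size of such a family is denoted by $a\ns b$.
\end{definition}

Transitivity says that the bilinear map $(z,w)\mapsto(w^\top M_iz)_{i=1}^k$ is \emph{nonsingular}, that is, it vanishes only if $z=0$ or $w=0$. Thus $a\ns b$ is the classical number of \cite[Ch.~12]{Shapiro}. Multiplication of polynomials, given by
\begin{equation}\label{eq:toep}
w^\top M_iz=\sum_{j+l=i+1}z_jw_l,\qquad 1\le i\le a+b-1,
\end{equation}
shows that $a\ns b\le a+b-1$.

\begin{remark}[The size of $n\ns n$]\label{rem:size}
One has $n\ns n=n$ exactly for $n=1,2,4,8$. For $n\ge2$ one has $n\ns n\le2n-2$, with equality when $n-1$ is a power of two \cite[Ch.~12]{Shapiro}.

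A nonsingular bilinear map $\R^n\times\R^n\to\R^k$ with $k>n$ yields an immersion of $\R P^{n-1}$ in $\R^{k-1}$ \cite{Ginsburg}. Davis \cite{Davis} proved that $\R P^{2(m+\alpha(m)-1)}$ does not immerse in $\R^{4m-2\alpha(m)}$, where $\alpha(m)$ is the number of ones in the binary expansion of $m$. Taking $m=\lfloor n/2-\log_2n\rfloor$ gives $n\ns n\ge2n-O(\log n)$.
\end{remark}

\section{Main results}\label{sec:main}

We first treat Lipschitz scheduling maps, and then differentiable ones. After that we turn to embeddings which retain stability or performance, and to realizations of higher order. The lower bounds in Theorems~\ref{th:lip}--\ref{th:smooth} hold however small $Z$ is, while the upper bounds hold on all of $Z$.

\subsection{Lipschitz scheduling maps}

\begin{theorem}[Exact scheduling dimension]\label{th:lip}
Every $F$ satisfies $\sigma_\mathrm{L}(F)\le a\ns b$. If $F$ is nondegenerate, then
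\[
\sigma_*(F)=\sigma_\mathrm{L}(F)=a\ns b .
\]
A generic $F$ is nondegenerate.
\end{theorem}

See Appendix~\ref{app:lip} for the proof. The embedding is explicit. Take $M_0=DF(0)$ and any transitive family, and set
\begin{equation}\label{eq:eta}
\eta(z)=K(z)^\top\bigl(K(z)K(z)^\top\bigr)^{-1}\bigl(F(z)-M_0z\bigr)
\end{equation}
for $z\neq0$, with $\eta(0)=0$. The family \eqref{eq:toep} gives $2\NX+\NU+\NY-1$ variables for every system.

\begin{example}
Identify $\R^4$ with the quaternions. Every vector field $f$ on $\R^4$ with $f(0)=0$ can be written as
\[
f(x)=Df(0)x+\eta(x)\cdot x,\quad \eta(x)=\bigl(f(x)-Df(0)x\bigr)\cdot x^{-1},
\]
where the dot is quaternion multiplication. This uses four variables instead of sixteen. With five states, a generic vector field already needs eight.
\end{example}

\subsection{Differentiable scheduling maps}

The map \eqref{eq:eta} is smooth away from the origin, but usually not differentiable there. Designs which use derivatives of the scheduling signal require more. One derivative costs little, whereas the second changes the order of growth.

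\begin{theorem}[One and two derivatives]\label{th:two}
Every $F$ satisfies
\[
\sigma_1(F)\le a+b,\qquad
\sigma_2(F)\le a+b+\left\lceil\frac{(a+1)(a+2)}{6}\right\rceil .
\]
A generic $F$ satisfies
\[
\sigma_2(F)\ge\frac{b(a+1)(a+2)}{3(a+2b+1)} .
\]
\end{theorem}

From the third derivative on, further regularity costs only lower-order terms when $a$ and $b$ are close.

\begin{theorem}[Smooth scheduling maps]\label{th:smooth}
Every $F$ satisfies
\[
\sigma_\infty(F)\le\tfrac14(a+10)\bigl(\max\{a,b\}+8\bigr)+a .
\]
If $F$ is analytic or polynomial, the scheduling map can be chosen analytic or polynomial, respectively, within the same bound. A generic $F$ satisfies
\[
\sigma_3(F)\ge\frac{b(a+3)}{4}\left(1+\frac{6b}{(a+1)(a+2)}\right)^{-1}.
\]
\end{theorem}

Both theorems are proved in Appendix~\ref{app:diff}. Together with Theorem~\ref{th:lip} and Remark~\ref{rem:size}, they give Table~\ref{tab} and the following statement.

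\begin{corollary}[Growth with the state dimension]
Fix $\NU$ and $\NY$. For generic $F$, and also in the worst case,
\begin{align*}
\sigma_*,\ \sigma_\mathrm{L},\ \sigma_1&=2\NX+O(\log\NX),\\
\sigma_2&=\Theta(\NX^2),\\
\sigma_r&=\NX^2/4+O(\NX),\qquad 3\le r\le\infty .
\end{align*}
\end{corollary}

\subsection{Retaining stability and performance}

An embedding is of little use if the LPV model loses the properties of the nonlinear system. The next two results show that a linear number of variables is enough to keep quadratic certificates.

\begin{theorem}[Quadratic stability]\label{th:stab}
Consider an autonomous CT system with $n\ge2$ states. Suppose that $P\succ0$, $\alpha>0$ and
\[
x^\top Pf(x)\le-\alpha\,x^\top Px\qquad\text{for all } x\in Z .
\]
For every $0<\alpha'<\alpha$ there is an embedding with $2n-1$ variables and a locally Lipschitz scheduling map such that
\[
A(p)^\top P+PA(p)\preceq-2\alpha'P
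\]
for all $p$ in the convex hull of $\eta(Z)$.
\end{theorem}

\begin{theorem}[Gain bounds]\label{th:gain}
For every $\varepsilon>0$ there is a constant $c(\varepsilon)$ with the following property. Equip $\R^a$ and $\R^b$ with any Euclidean norms, and suppose that $|F(z)|\le\rho|z|$ on $Z$, where $\rho>0$. Then $F$ has an embedding with at most $c(\varepsilon)(a+b)$ variables and a locally Lipschitz scheduling map such that
\[
\|M(p)\|\le(1+\varepsilon)\rho
\]
for all $p$ in the convex hull of $\eta(Z)$.
\end{theorem}

Appendix~\ref{app:stab} contains both proofs. In DT, choose the squared norms $x^\top Px+\gamma^2|u|^2$ on $\R^a$ and $x^\top Px+|y|^2$ on $\R^b$. The hypothesis of Theorem~\ref{th:gain} with $\rho<1$ is then a strict dissipation inequality for the gain $\gamma$. If $(1+\varepsilon)\rho<1$, the LPV model satisfies the bounded real inequality with the same $P$ and $\gamma$.

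Linear growth cannot be improved in either theorem. Indeed, a nondegenerate perturbation of order two or higher of a linear system satisfies the same strict inequalities near the origin, and Theorem~\ref{th:lip} applies to it.

\subsection{Realizations of higher order}

One may try to save scheduling variables by replacing an embedding with an equivalent LPV model which has more states. Generically this is impossible.

\begin{theorem}[Additional states do not help]\label{th:real}
Let $\NU,\NY\ge1$ and let $F$ be nondegenerate. Let $\Sigma$ be an embedding of $F$ with scheduling map $\eta$, and put $\mathbb{P}=\eta(Z)$. Let $\Sigma'$ be an LPV-SSA of any order with $k'$ variables, and let $\pi:\mathbb{P}\to\R^{k'}$ be any map.

Suppose that, from zero initial states, the output of $\Sigma$ under $(u,p)$ equals that of $\Sigma'$ under $(u,\pi\circ p)$. Here $u$ and $p$ range over all inputs and all $\mathbb{P}$-valued signals, piecewise constant in CT. Then $F$ has an embedding with $k'$ variables and scheduling map $\pi\circ\eta$. In particular, $k'\ge a\ns b$, and $k'\ge\sigma_r(F)$ if $\pi\circ\eta$ is $C^r$.
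\end{theorem}

This is proved in Appendix~\ref{app:real}.

\section{Conclusions}

The number of scheduling variables in an exact affine embedding is governed by the regularity of the scheduling map at the equilibrium. It is about twice the state dimension for Lipschitz maps and about a quarter of its square for smooth maps. The leading constant for $C^2$ maps remains open, as does the best dependence on $\varepsilon$ in Theorem~\ref{th:gain}. Our scheduling maps use the full state and input in the given coordinates. Restricting them to measured signals, or allowing nonlinear changes of coordinates, leads to different problems.

\appendix[Proofs]

\subsection{Lipschitz scheduling maps}\label{app:lip}

For a transitive family and $z\ne0$, put
\[
K^\dagger(z)=K(z)^\top\bigl(K(z)K(z)^\top\bigr)^{-1}.
\]

\begin{lemma}\label{lem:pinv}
Let $M_1,\ldots,M_k$ be transitive and let $r\ge0$ be an integer. Suppose that $G:Z\to\R^b$ is smooth and that $G_d=0$ for $0\le d\le r+1$. Define $\eta(z)=K^\dagger(z)G(z)$ for $z\neq0$, and $\eta(0)=0$. Then $\eta$ is locally Lipschitz and of class $C^r$, and
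\[
\sum_i\eta_i(z)M_iz=G(z).
\]
\end{lemma}

\begin{proof}
The identity follows from $KK^\dagger=I$ and $G(0)=0$. The map $K^\dagger$ is smooth away from the origin and homogeneous of degree $-1$. Its derivatives of order $j$ are therefore $O(|z|^{-1-j})$. Those of $G$ are $O(|z|^{r+2-j})$ for $j\le r+1$. By the product rule, the derivatives of $\eta$ of order $j\le r+1$ are $O(|z|^{r+1-j})$ as $z\to0$.

It follows by induction on $j$ that the derivatives of order $j\le r$ exist at the origin, vanish there, and are continuous. The first derivatives are bounded on a punctured ball and $\eta$ is continuous. Integration along segments shows that $\eta$ is Lipschitz near the origin.
\end{proof}

\begin{lemma}\label{lem:dim}
Let $\mathcal{A}$ be a finite-dimensional real affine space. For each unit vector $z\in\R^a$, let $E_z:\mathcal{A}\to\R^{b\times(a+b-1)}$ be a surjective affine map which depends semialgebraically on $z$. Then, outside a proper algebraic subset of $\mathcal{A}$, the matrix $E_z(\omega)$ has rank $b$ for all unit $z$.
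\end{lemma}

\begin{proof}
The matrices of rank less than $b$ have codimension $a$ in $\R^{b\times(a+b-1)}$. Hence the pairs $(z,\omega)$ for which $E_z(\omega)$ has rank less than $b$ form a semialgebraic set of dimension at most $(a-1)+\dim\mathcal{A}-a$. Its projection to $\mathcal{A}$, and the Zariski closure of that projection, have dimension less than $\dim\mathcal{A}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lip}]
For the upper bound, take $M_0=DF(0)$ and a transitive family of size $a\ns b$. Apply Lemma~\ref{lem:pinv} with $r=0$ and $G=F-F_1$.

Now consider any embedding of a nondegenerate $F$. Fix $z\ne0$ and let $L=\mathrm{span}\{M_1z,\ldots,M_kz\}$. For small $t$, \eqref{eq:emb} gives
\[
F(tz)-tM_0z=t\sum_i\eta_i(tz)M_iz\in L .
\]
The left-hand side is a smooth function of $t$ with values in the fixed subspace $L$. Its derivatives at $t=0$ lie in $L$, so $F_d(z)\in L$ for all $d\ge2$. Nondegeneracy gives $L=\R^b$. Thus $M_1,\ldots,M_k$ are transitive and $k\ge a\ns b$.

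Finally, apply Lemma~\ref{lem:dim} to $\mathcal{A}=H_2^b\times\cdots\times H_{a+b}^b$ and
\[
E_z(F_2,\ldots,F_{a+b})=\begin{bmatrix}F_2(z)&\cdots&F_{a+b}(z)\end{bmatrix}.
\]
These maps are surjective. By homogeneity, it suffices to test nondegeneracy on unit vectors. Hence a generic $F$ is nondegenerate.
\end{proof}

\subsection{Differentiable scheduling maps}\label{app:diff}

We start with the lower bounds.

\begin{lemma}\label{lem:lower}
For $d\ge2$ and generic $F$,
\[
\sigma_{d-1}(F)\ge\frac{b\,h_d}{ab+h_{d-1}} .
\]
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:emb} holds with $\eta$ of class $C^{d-1}$. Let $q_i\in H_{d-1}$ be the Taylor term of $\eta_i$ of degree $d-1$. Expanding $\eta$ with remainder $o(|z|^{d-1})$ and comparing terms of degree $d$ gives
\[
F_d(z)=\sum_{i=1}^k q_i(z)M_iz .
\]
So $F_d$ lies in the image of a polynomial map on a space of dimension $k(ab+h_{d-1})$. If this is less than $\dim H_d^b=bh_d$, the image lies in a proper algebraic subset of $H_d^b$. Only finitely many values of $k$ have to be excluded.
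\end{proof}

The cases $d=3$ and $d=4$ are the lower bounds in Theorems~\ref{th:two} and~\ref{th:smooth}.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:two}]
Let $\mathcal{A}$ be the nonempty affine space of tuples $(M_1,\ldots,M_{a+b})$ satisfying
\begin{equation}\label{eq:quad}
\sum_{i=1}^a z_iM_iz=F_2(z)\qquad\text{for all } z .
\end{equation}
For a unit vector $\zeta$, let $j$ be the first index with $\zeta_j\neq0$. Let $E_\zeta$ map a tuple to the matrix with columns $M_i\zeta$, $i\ne j$.

This map is onto. Indeed, given $w\in\R^b$ and $i\ne j$, add $we_j^\top/\zeta_j$ to $M_i$. If $i\le a$, also subtract $we_i^\top/\zeta_j$ from $M_j$. This preserves \eqref{eq:quad}, adds $w$ to the column $M_i\zeta$, and leaves the other columns of $E_\zeta$ unchanged. By Lemma~\ref{lem:dim}, $\mathcal{A}$ contains a transitive family.

With this family and $M_0=DF(0)$, put
\[
\eta(z)=(z,0)+K^\dagger(z)\bigl(F-F_1-F_2\bigr)(z).
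\]
By \eqref{eq:quad} and Lemma~\ref{lem:pinv}, this is a $C^1$ scheduling map for an embedding of $F$.

For the second bound we use the following case of the theorem of Hochster and Laksov \cite{HL}. For $m$ generic quadratic forms $q_1,\ldots,q_m$, the space $\sum_iq_iH_1$ has dimension $\min\{ma,h_3\}$. With $m=\lceil(a+1)(a+2)/6\rceil$ it equals $H_3$. Hence $F_3(z)=\sum_{i=1}^m q_i(z)N_iz$ for some matrices $N_i$. Adjoin these matrices, with scheduling functions $q_i$, and replace $F-F_1-F_2$ above by $F-F_1-F_2-F_3$. Lemma~\ref{lem:pinv} now gives a $C^2$ scheduling map.
\end{proof}

The next fact is well known from the study of star configurations \cite{GHM}.

\begin{lemma}\label{lem:star}
Let $\ell_1,\ldots,\ell_N$ be linear forms on $\R^a$, any $a$ of which are linearly independent. If $N\ge a+d-1$, then the products of $d$ of these forms with distinct indices span $H_d$.
\end{lemma}

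\begin{proof}
Use induction on $d$, the case $d=0$ being trivial. A product of $d-1$ distinct forms leaves at least $a$ forms unused, and these span $H_1$. So its multiples by linear forms are combinations of products of $d$ distinct forms.
\end{proof}

The following lemma is the main step. The same matrices serve for the given cubic term and for all quartic terms.

\begin{lemma}\label{lem:main}
For every $F_3\in H_3^b$ there are matrices $M_1,\ldots,M_k$, with $k\le\frac14(a+10)(\max\{a,b\}+8)$, such that:
\begin{enumerate}
\item every element of $H_4^b$ equals $\sum_ic_i(z)M_iz$ for some $c_i\in H_3$;
\item $F_3(z)=\sum_i\tilde q_i(z)M_iz$ for some $\tilde q_i\in H_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{The index set.} Let $v$ be the least integer with $2v\ge a+3$ and $v\equiv1$ or $3\pmod 6$. Then $2v\le a+10$. Let $J$ be the disjoint union of two sets of size $v$, called halves.

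By Kirkman's theorem \cite{Colbourn}, each half carries a Steiner triple system. This is a collection of three-element subsets such that every pair lies in exactly one of them. Let $\mathcal{T}$ be the union of the two systems. Each $t\in J$ lies in $(v-1)/2$ triples of $\mathcal{T}$. Put
\[
s=\max\left\{\frac{v-1}{2},\left\lceil\frac{b+1}{4}\right\rceil\right\}\le\frac{\max\{a,b\}+8}{4}.
\]
Give each $t\in J$ a set of $s$ labels, consisting of the triples which contain $t$ and as many spare labels as necessary. The matrices will be indexed by the $k=2vs$ pairs $(t,j)$, where $j$ is a label of $t$. This $k$ satisfies the required bound.

\textbf{The unperturbed matrices.} Consider the linear space of families of vectors $w_{t,j}\in\R^b$ such that
\begin{equation}\label{eq:triple}
\sum_{t\in T}w_{t,T}=0\qquad\text{for all } T\in\mathcal{T}.
\end{equation}
Different equations in \eqref{eq:triple} involve disjoint sets of vectors. A four-element set $Q\subseteq J$ contains at most one triple of $\mathcal{T}$, because two distinct triples in $Q$ would share a pair. Hence, after at most one of the $4s$ vectors $w_{t,j}$, $t\in Q$, has been discarded, the others can be prescribed freely.

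Since $4s-1\ge b$, the condition that these vectors span $\R^b$ defines a nonempty Zariski-open set. There are finitely many $Q$, so we can fix a family for which the condition holds for all of them.

Choose linear forms $\ell_t$, $t\in J$, any $a$ of which are independent. Write $\ell_Q=\prod_{t\in Q}\ell_t$, and define
\[
M^\circ_{t,j}z=\ell_t(z)\,w_{t,j}.
\]
For $|Q|=4$ and $t\in Q$ we have $\ell_{Q\setminus\{t\}}\,M^\circ_{t,j}z=\ell_Q\,w_{t,j}$. Combinations of these give $\ell_Q\,w$ for every $w\in\R^b$. As $|J|\ge a+3$, Lemma~\ref{lem:star} shows that the matrices $M^\circ_{t,j}$ have property 1.

\textbf{A cubic relation.} Put $q_{t,T}=\ell_{T\setminus\{t\}}$ for $t\in T\in\mathcal{T}$, and $q_{t,j}=0$ for spare labels. By \eqref{eq:triple},
\begin{equation}\label{eq:syz}
\sum_{t,j}q_{t,j}(z)M^\circ_{t,j}z=\sum_{T\in\mathcal{T}}\ell_T(z)\sum_{t\in T}w_{t,T}=0 .
\end{equation}
The forms $q_{t,T}$ include every product $\ell_{t'}\ell_{t''}$ with $t'\neq t''$ in the same half. Among any three indices, two lie in the same half. Lemma~\ref{lem:star} therefore gives $H_3=\sum_{t,j}q_{t,j}H_1$. Applying this to each coordinate of $F_3$, we find matrices $\Delta_{t,j}$ with
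\begin{equation}\label{eq:delta}
F_3(z)=\sum_{t,j}q_{t,j}(z)\Delta_{t,j}z .
\end{equation}

\textbf{The perturbation.} Put $M_{t,j}=M^\circ_{t,j}+\tau\Delta_{t,j}$. Property 1 states that a linear map $H_3^k\to H_4^b$ is onto, and this map depends continuously on $\tau$. So the property persists for small $\tau\ne0$. By \eqref{eq:syz} and \eqref{eq:delta}, property 2 holds with $\tilde q_{t,j}=q_{t,j}/\tau$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:smooth}]
Since $Z$ is convex, Taylor's formula gives
\[
F=F_1+F_2+F_3+\sum_{|\beta|=4}z^\beta G_\beta ,
\]
where $\beta$ runs over multi-indices and
\[
G_\beta(z)=\frac{4}{\beta!}\int_0^1(1-t)^3(\partial^\beta F)(tz)\,dt .
\]
The maps $G_\beta$ are smooth. They are analytic or polynomial whenever $F$ is.

Take the matrices of Lemma~\ref{lem:main}, and write
\[
z^\beta e_l=\sum_ic_i^{\beta,l}(z)M_iz,\qquad c_i^{\beta,l}\in H_3 .
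\]
If $G_{\beta,l}$ denotes the $l$th coordinate of $G_\beta$, then the functions
\[
\eta_i=\tilde q_i+\sum_{\beta,l}G_{\beta,l}\,c_i^{\beta,l}
\]
satisfy $\sum_i\eta_i(z)M_iz=(F-F_1-F_2)(z)$. Finally, take $M_0=DF(0)$ and write $F_2(z)=\sum_{i=1}^az_iN_iz$. This adds the $a$ scheduling functions $z_1,\ldots,z_a$.
\end{proof}

\subsection{Stability and performance}\label{app:stab}

For a transitive family and $z\neq0$, put
\[
\Lambda_z(w)=\sum_i\bigl(K^\dagger(z)w\bigr)_iM_i .
\]
This matrix is linear in $w$, and $\Lambda_z(w)z=w$.

Let $L=DF(0)$. Let $\theta:\R^a\to[0,1]$ be smooth and equal to one near the origin. Apply Lemma~\ref{lem:pinv} with $r=0$ to $G(z)=F(z)-\theta(z)Lz$, and use $\theta$ as one additional variable, with coefficient matrix $L$. We obtain an embedding with $k+1$ variables and a locally Lipschitz scheduling map. It satisfies $M(\eta(0))=L$ and, for $z\neq0$,
\begin{equation}\label{eq:glue}
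\begin{split}
M(\eta(z))={}&\theta(z)\bigl[L+\Lambda_z(F(z)-Lz)\bigr]\\
&+(1-\theta(z))\,\Lambda_z(F(z)).
\end{split}
\end{equation}
The matrix inequalities in Theorems~\ref{th:stab} and~\ref{th:gain} define convex sets. It is therefore enough to check them for $L$, for the bracket in \eqref{eq:glue} on the support of $\theta$, and for $\Lambda_z(F(z))$.

\begin{proof}[Proof of Theorem~\ref{th:stab}]
After a linear change of coordinates we may assume that $P=I$. Consider the $2n-3$ skew-symmetric matrices
\[
S_j=\sum_{i<l,\ i+l=j}\bigl(e_ie_l^\top-e_le_i^\top\bigr),\qquad 3\le j\le2n-1 .
\]
We claim that, together with $I$, they are transitive.

Let $x$ and $w$ be linearly independent. Subtracting a multiple of $x$ from $w$ does not change $w^\top S_jx$. So we may assume that their first nonzero coordinates $w_i$ and $x_l$ have $i\ne l$. Then $w^\top S_{i+l}x=\pm w_ix_l\ne0$. If instead $x$ and $w$ are nonzero and parallel, then $w^\top x\neq0$. This proves the claim.

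For this family, multiplying $\Lambda_x(w)x=w$ by $x^\top$ shows that the coefficient of $I$ in $\Lambda_x(w)$ is $x^\top w/|x|^2$. Hence the symmetric part of $\Lambda_x(w)$ is $(x^\top w/|x|^2)I$.

By hypothesis, the symmetric part of $\Lambda_x(f(x))$ is at most $-\alpha I$. Letting $x\to0$ along rays in the hypothesis gives the same bound for $L$. Choose $\theta$ supported in a ball on which $|f(x)-Lx|\le(\alpha-\alpha')|x|$. There, the bracket in \eqref{eq:glue} has symmetric part at most $-\alpha'I$. The number of variables is $(2n-2)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gain}]
Linear changes of coordinates in $\R^a$ and $\R^b$ map embeddings to embeddings, so we may use the standard norms. Choose $\delta\in(0,1)$ such that
\[
\kappa=\frac{1+\delta}{1-\delta}\le1+\varepsilon .
\]
By \cite[Theorem 2.3]{CP}, there are a constant $c'(\delta)$ and matrices $M_1,\ldots,M_k$, with $k\le c'(\delta)(a+b)$, such that
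\begin{equation}\label{eq:rip}
(1-\delta)\|X\|_\mathrm{F}^2\le\sum_i\langle M_i,X\rangle^2\le(1+\delta)\|X\|_\mathrm{F}^2
\end{equation}
for all $X\in\R^{b\times a}$ of rank at most two. Taking $X=wz^\top$ gives
\[
(1-\delta)|z|^2I\preceq K(z)K(z)^\top\preceq(1+\delta)|z|^2I .
\]
Thus the family is transitive, and $\|K^\dagger(z)\|\le(1-\delta)^{-1/2}/|z|$.

For $p\in\R^k$ and unit vectors $z',w'$, the upper bound in \eqref{eq:rip} gives
\[
\Bigl|w'^\top\Bigl(\sum_ip_iM_i\Bigr)z'\Bigr|\le|p|\,\bigl|K(z')^\top w'\bigr|\le(1+\delta)^{1/2}|p| .
\]
Combining the two estimates, we obtain
\[
\|\Lambda_z(w)\|\le\kappa^{1/2}\frac{|w|}{|z|}\le(1+\varepsilon)\frac{|w|}{|z|}.
\]
In particular, $\|\Lambda_z(F(z))\|\le(1+\varepsilon)\rho$. The hypothesis also gives $\|L\|\le\rho$. Choose $\theta$ supported in a ball on which $(1+\varepsilon)|F(z)-Lz|\le\varepsilon\rho|z|$. There, the bracket in \eqref{eq:glue} has norm at most $(1+\varepsilon)\rho$.
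\end{proof}

\subsection{Realizations of higher order}\label{app:real}

\begin{proof}[Proof of Theorem~\ref{th:real}]
We use the factorization of Markov parameters into observability and reachability matrices, as in \cite{TAW,PTM}. Write $\hat A(p)=A'(\pi(p))$ for the state matrix of $\Sigma'$ at $\pi(p)$, and define $\hat B$, $\hat C$ and $\hat D$ in the same way. Equality of the outputs implies $D=\hat D$ on $\mathbb{P}$ and, for all $p,p',p''\in\mathbb{P}$,
\begin{equation}\label{eq:markov}
\begin{split}
C(p'')B(p)&=\hat C(p'')\hat B(p),\\
C(p'')A(p')B(p)&=\hat C(p'')\hat A(p')\hat B(p).
\end{split}
\end{equation}
In DT these are the impulse responses at times one and two. In CT, let the scheduling signal take the values $p$, $p'$ and $p''$ on consecutive intervals. Then the kernel
\[
C(p'')e^{t_2A(p'')}e^{t_1A(p')}e^{t_0A(p)}B(p)
\]
agrees with its counterpart for $\Sigma'$ for all $t_0,t_1,t_2>0$. Let $t_0,t_2\to0$, and take the value and the derivative at $t_1=0$.

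For $z\ne0$ and small $t$, the vector $F(tz)=tM(\eta(tz))z$ lies in $\mathrm{span}\{M(p)z: p\in\mathbb{P}\}$. As in the proof of Theorem~\ref{th:lip}, nondegeneracy shows that this span is $\R^b$.

Taking $z=(0,u)$, we see that the images of the matrices $B(p)$ span $\R^{\NX}$. Taking $z=(x,0)$, we see that the matrices $C(p)$ have no common nonzero kernel vector. Hence there are $p^{(1)},\ldots,p^{(m)}\in\mathbb{P}$ such that
\[
\mathcal{R}=\begin{bmatrix}B(p^{(1)})&\cdots&B(p^{(m)})\end{bmatrix},\qquad
\mathcal{O}=\begin{bmatrix}C(p^{(1)})\\ \vdots\\ C(p^{(m)})\end{bmatrix}
\]
both have rank $\NX$.

Form $\hat{\mathcal{R}}$ and $\hat{\mathcal{O}}$ from $\hat B$ and $\hat C$ at the same points. By \eqref{eq:markov},
\begin{gather*}
\mathcal{O}A(p)\mathcal{R}=\hat{\mathcal{O}}\hat A(p)\hat{\mathcal{R}},\\
\mathcal{O}B(p)=\hat{\mathcal{O}}\hat B(p),\qquad C(p)\mathcal{R}=\hat C(p)\hat{\mathcal{R}} .
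\end{gather*}
Put $S=\mathcal{O}^\dagger\hat{\mathcal{O}}$ and $T=\hat{\mathcal{R}}\mathcal{R}^\dagger$, where the dagger denotes the Moore--Penrose inverse. Then
\[
M(p)=\begin{bmatrix}S&0\\0&I\end{bmatrix}M'(\pi(p))\begin{bmatrix}T&0\\0&I\end{bmatrix}
\qquad\text{for all } p\in\mathbb{P}.
\]
The right-hand side is an affine function of $\pi(p)\in\R^{k'}$. Substituting $p=\eta(z)$ and using \eqref{eq:emb} gives the required embedding.
\end{proof}

\end{document}
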